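\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\e{\mathrm{e}}
\def\m{\mathfrak m}
\def\p{\mathfrak p}
\def\q{\mathfrak q}
\def\fP{\mathfrak P}
\def\fQ{\mathfrak Q}
\def\depth{\operatorname{depth}}
\def\Ass{\operatorname{Ass}}
\def\Ker{\operatorname{Ker}}
\def\hgt{\operatorname{ht}}
\def\lc{\operatorname{lc}}
\newcommand{\rmG}{\mathrm{G}}

\begin{document}

\title{Stretched ideals of arbitrary reduction number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\pagestyle{plain}

\begin{abstract}
Let $I$ be a stretched $\m$-primary ideal in a Cohen-Macaulay local ring of dimension $d$, with reduction $Q$, reduction number $r_I$ and index of nilpotency $n_I$. The set $\Lambda$ of integers $m$ with $QI^{m-1}\cap I^{m+1}\neq QI^m$ has $r_I-n_I$ elements. Ozeki proved that the associated graded ring has depth $d-1$ when $\Lambda$ has one element. We prove this, and compute the Hilbert series, whenever $\Lambda$ is a nonempty set of consecutive integers. For every other possible nonempty $\Lambda$ the conclusion fails in some stretched ring, and already for $r_I=n_I+2$ every depth below $d$ occurs. We also bound $r_I-n_I$ in terms of the first Hilbert coefficient for rings containing a field.
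\end{abstract}

\maketitle

\section{Introduction}

In this paper $(A,\m)$ is a Cohen-Macaulay local ring of dimension $d>0$ with infinite residue field $k$, and $I$ is an $\m$-primary ideal. We fix a parameter ideal $Q=(a_1,\dots,a_d)$ that is a reduction of $I$, and write
$$R'=A[It,t^{-1}],\qquad G=\rmG(I)=R'/t^{-1}R'\cong\bigoplus_{i\ge0}I^i/I^{i+1}$$
for the extended Rees algebra and the associated graded ring. Length is denoted by $\ell_A$, and $[a,b]$ is the set of integers $i$ with $a\le i\le b$. The index of nilpotency and the reduction number of $I$ with respect to $Q$ are
$$n_I=\min\{i\ge0\mid I^{i+1}\subseteq Q\},\qquad r_I=\min\{i\ge0\mid I^{i+1}=QI^i\}.$$
The Hilbert series of $I$ has the form
$$HS_I(z)=\sum_{i\ge0}\ell_A(I^i/I^{i+1})z^i=\frac{h_I(z)}{(1-z)^d}$$
with $h_I(z)\in\mathbb Z[z]$, and the Hilbert coefficients are $\e_j(I)=h_I^{(j)}(1)/j!$ for $0\le j\le d$. One calls $G$ \emph{almost Cohen-Macaulay} if $\depth G\ge d-1$.

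Sally's work \cite{S2} led to the conjecture that $\rmG(\m)$ is almost Cohen-Macaulay when $\ell_A(\m^2/Q\m)=1$. This was proved by Rossi and Valla \cite{RV1} and by Wang \cite{W}. After an extension by Huckaba \cite{H}, the result reached the following form in the papers of Corso, Polini and Vaz Pinto \cite{CPV}, Elias \cite{E} and Rossi \cite{R1}: $G$ is almost Cohen-Macaulay if, for some $p\ge1$,
\begin{equation}\label{classical}
Q\cap I^{j}=QI^{j-1}\ \ (1\le j\le p)\quad\text{and}\quad \ell_A(I^{p+1}/QI^p)\le1 .
\end{equation}

Stretched ideals form a natural class in which these lengths may be large. Following Sally \cite{S1} for $I=\m$, and Rossi and Valla \cite{RV2} in general, we call $I$ \emph{stretched} (with respect to $Q$) if
$$Q\cap I^2=QI\quad\text{and}\quad \ell_A\big((I^2+Q)/(I^3+Q)\big)=1 .$$
The ring $A$ is stretched if $\m$ is. For a stretched ideal, $G$ is Cohen-Macaulay exactly when $r_I=n_I$, and it is almost Cohen-Macaulay if $I^{n_I+1}\subseteq QI^{n_I-1}$ \cite[Theorem 2.6, Proposition 3.1]{RV2}. Mantero and Xie \cite{MX} carried these results over to ideals that need not be $\m$-primary. Ozeki \cite[Theorem 1.1]{O1} settled the case $r_I=n_I+1$: then $\depth G=d-1$, and $HS_I(z)$ is given by an explicit formula. He also proved that $G$ is almost Cohen-Macaulay if $r_I\le4$ \cite[Corollary 1.3]{O1}, or if $\e_1(I)\le\e_0(I)-\ell_A(A/I)+4$ \cite{O2}.

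Our aim is to treat all values of $r_I-n_I$. The invariant that governs the answer is the set
$$\Lambda=\Lambda_Q(I)=\{m\ge1\mid QI^{m-1}\cap I^{m+1}\neq QI^m\}$$
considered in \cite{O1}. If $I$ is stretched, then $\Lambda$ is a subset of $[2,r_I-1]$ with $r_I-n_I$ elements. Our main result is as follows.

\begin{thm}\label{main}
Let $I$ be stretched with $c=r_I-n_I\ge1$, and let $s=\min\{m\ge1\mid Q\cap I^{m+1}\ne QI^m\}$. Assume that $\Lambda$ consists of consecutive integers, that is, $\Lambda=[s,s+c-1]$. Then:
\begin{itemize}
\item[$(1)$] $\e_1(I)=\e_0(I)-\ell_A(A/I)+\binom{n_I}{2}+c(n_I-s+1)$;
\item[$(2)$] $\e_j(I)=\binom{r_I+1}{j+1}-\binom{s+c}{j+1}+\binom{s}{j+1}$ for $2\le j\le d$;
\item[$(3)$] $\ell_A(A/I^{i+1})=\sum_{j=0}^d(-1)^j\e_j(I)\binom{i+d-j}{d-j}$ for $i\ge\max\{0,r_I-d\}$;
\item[$(4)$] $h_I(z)=\ell_A(A/I)+\{\e_0(I)-\ell_A(A/I)-n_I+1\}z+\sum_{i=2}^{s-1}z^i+\sum_{i=s+c}^{r_I}z^i$;
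\item[$(5)$] $\depth G=d-1$.
\end{itemize}
\end{thm}

For $c=1$ the assumption on $\Lambda$ is automatic, and we recover \cite[Theorem 1.1]{O1}. The condition of Rossi and Valla is the case $s=n_I$. The two other criteria of Ozeki quoted above also follow (Corollary \ref{criteria}). We obtain Theorem \ref{main} from Theorem \ref{general}, which applies to ideals that need not be stretched and contains the case \eqref{classical} as well.

No weaker condition on $n_I$ and $\Lambda$ suffices. The hypothesis on $\Sigma$ in the next theorem is the one that $\Lambda$ always satisfies.

\begin{thm}\label{sharp}
Let $n\ge2$, $c\ge1$ and $d\ge2$ be integers.
\begin{itemize}
\item[$(1)$] Let $\Sigma\subseteq[2,n+c-1]$ have $c$ elements. There is a $d$-dimensional stretched Cohen-Macaulay local ring with $n_\m=n$, $\Lambda=\Sigma$ and $\depth\rmG(\m)=d-1$. If $\Sigma$ does not consist of consecutive integers, there is also one with $n_\m=n$, $\Lambda=\Sigma$ and $\depth\rmG(\m)=d-2$.
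\item[$(2)$] Let $0\le\delta\le d-1$ and $n\ge3(d-1)$. There is a $d$-dimensional stretched Cohen-Macaulay local ring with $n_\m=n$, $r_\m=n+2$ and $\depth\rmG(\m)=\delta$.
\end{itemize}
\end{thm}

As a complement we show that a stretched ideal in a ring containing a field satisfies
$$r_I-n_I\le \e_1(I)-\e_0(I)+\ell_A(A/I)-\binom{n_I}{2}.$$
The same argument shows that Rossi's inequality $r_I\le\e_1(I)-\e_0(I)+\ell_A(A/I)+1$, proved in \cite{R2} for $d\le2$, holds in every dimension for all $\m$-primary ideals when $A\supseteq\mathbb Q$ (Corollary \ref{rossi}).

Section 2 collects elementary facts on the modules $I^{m+1}/QI^m$. Section 3 studies Vaz Pinto's filtration of the Sally module and contains the main new step, Proposition \ref{key}. Theorem \ref{main} is proved in Section 4. Section 5 gives the applications, and Section 6 the examples that prove Theorem \ref{sharp}.

\section{Preliminary Steps}

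For $m\ge0$ put $M_m=I^{m+1}/QI^m$ and $\alpha_m=\ell_A(M_m)$. Thus $\alpha_0=\e_0(I)-\ell_A(A/I)$, and $\alpha_m=0$ exactly when $m\ge r_I$. For $m\ge1$, inclusion induces a map
$$\iota_m:M_m\to M_{m-1}$$
with image $IM_{m-1}$. It is injective if and only if $m\notin\Lambda$. In particular $\Lambda\subseteq[1,r_I-1]$.

By induction on $p$, we have $\Lambda\cap[1,p-1]=\emptyset$ if and only if $Q\cap I^j=QI^{j-1}$ for $1\le j\le p$. So if $\Lambda\ne\emptyset$, its least element is $\min\{m\mid Q\cap I^{m+1}\neq QI^m\}$. By the criterion of Valabrega and Valla \cite{VV}, $G$ is Cohen-Macaulay if and only if $\Lambda=\emptyset$.

The next two lemmas are essentially in \cite{RV2} and \cite[Section 2]{O1}, where $p=1$. We include the short proofs.

\begin{lem}\label{cyclic}
Let $p\ge1$ and assume that $\ell_A(M_p/IM_p)=1$. There are $x\in I$ and $y\in I^p$ such that the following hold for all $m\ge p$.
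\begin{itemize}
\item[$(1)$] $I^{m+1}=QI^m+(x^{m-p+1}y)=QI^m+xI^m$. Hence multiplication by $x$ induces a surjection $M_m\to M_{m+1}$.
\item[$(2)$] $\m^iM_m=I^iM_m=x^iM_m$, and this module has length $\alpha_m-i$ for $0\le i\le\alpha_m$. If $M_m\ne0$, its socle is the simple module $x^{\alpha_m-1}M_m$.
\item[$(3)$] Let $m<r_I$. Then $\alpha_{m+1}=\alpha_m$ if $m+1\in\Lambda$, and $\alpha_{m+1}=\alpha_m-1$ otherwise.
\end{itemize}
\end{lem}

\begin{proof}
Choose $x\in I$ and $y\in I^p$ with $xy\notin QI^p+I^{p+2}$. Nakayama's lemma gives (1) for $m=p$. If (1) holds for $m$, then
$$I^{m+2}=QI^{m+1}+xI^{m+1}=QI^{m+1}+(x^{m-p+2}y),$$
so it holds for $m+1$. The hypothesis gives $\m M_p=IM_p$, and $IM_p=xM_p$ by (1) for $m=p+1$. These equalities pass to the quotient $M_m$ of $M_p$. As $M_m$ is cyclic, its submodules are the $x^iM_m$, and (2) follows. Finally, $\Ker\iota_{m+1}$ has length $\alpha_{m+1}-(\alpha_m-1)$ by (2), and $\alpha_{m+1}\le\alpha_m$ by (1). This proves (3).
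\end{proof}

\begin{lem}\label{stretched}
Let $I$ be stretched. Then $\ell_A(M_m/IM_m)=1$ for $1\le m<r_I$, and the following hold.
\begin{itemize}
\item[$(1)$] $\ell_A((I^{m+1}+Q)/Q)=n_I-m$ for $1\le m\le n_I$.
\item[$(2)$] $\alpha_m=n_I-m+|\Lambda\cap[1,m]|$ for $1\le m\le r_I$. Moreover $\Lambda\subseteq[2,r_I-1]$ and $|\Lambda|=r_I-n_I$.
\item[$(3)$] If $\Lambda=\{s_1<\dots<s_c\}$, then $s_j\le n_I+j-1$ and
$$s_j=\min\{m\ge1\mid I^{n_I+j}\not\subseteq QI^m\}\qquad(1\le j\le c).$$
\end{itemize}
\end{lem}

\begin{proof}
Since $Q\cap I^2=QI$, we have $1\notin\Lambda$ and $M_1\cong(I^2+Q)/Q$. So Lemma \ref{cyclic} applies with $p=1$, which gives the first assertion. Since $I^{m-1}M_1\cong(I^{m+1}+Q)/Q$, it also gives $\alpha_1=n_I-1$ and (1). The formula in (2) follows from Lemma \ref{cyclic} (3), and $m=r_I$ gives $|\Lambda|=r_I-n_I$.

For (3), note that $s_j\le s_c-(c-j)\le n_I+j-1$. If $1\le m\le n_I+j-1$, the image of $I^{n_I+j}$ in $M_m$ is $I^{n_I+j-m-1}M_m$. It vanishes if and only if $n_I+j-m-1\ge\alpha_m$. By (2) this means $|\Lambda\cap[1,m]|<j$, that is, $m<s_j$.
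\end{proof}

\section{The structure of Sally modules}

The ideal $I$ need not be stretched in this section. Put $u=t^{-1}$ and $T=A[Qt,u]\subseteq R'$. Then
$$T/uT=\rmG(Q)=(A/Q)[X_1,\dots,X_d],$$
where $X_i$ is the class of $a_it$. So $T$ is Cohen-Macaulay of dimension $d+1$. The ideal $\p=(\m,u)T$ is a prime of height one, and $B=T/\p=k[X_1,\dots,X_d]$.

We call a finite module $E$ over a Noetherian ring \emph{maximal Cohen-Macaulay} if $\depth E_\q\ge\hgt\q$ for all primes $\q$; the zero module has infinite depth. For a graded $T$-module it suffices to check this at the graded maximal ideal.

Filter $R'$ by the graded $T$-modules
$$E^{(m)}=\sum_{j=0}^{m}I^jt^jT\qquad(m\ge0).$$
The component of degree $i$ of $E^{(m)}$ is $I^it^i$ for $i\le m$ (with $I^i=A$ for $i\le0$), and it is $Q^{i-m}I^mt^i$ for $i\ge m$. We have $E^{(0)}=T$, and $E^{(m)}=R'$ for $m\ge r_I$. Put
$$L^{(m)}=E^{(m+1)}/E^{(m)}\cong\bigoplus_{i\ge0}Q^iI^{m+1}/Q^{i+1}I^m ,$$
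where the summand with index $i$ has degree $m+1+i$. For $m\ge1$ these are, up to a shift, the factors in Vaz Pinto's filtration \cite{VP} of the Sally module of Vasconcelos \cite{V1}.

Since $uE^{(m+1)}\subseteq E^{(m)}$, the module $L^{(m)}$ is killed by $u$. Hence there is a natural surjection
$$\theta_m:M_m[X]=M_m[X_1,\dots,X_d]\longrightarrow L^{(m)},$$
which is injective on the constants $M_m$. If $M_m\neq0$, then $M_m[X]$ is a Cohen-Macaulay $T$-module of dimension $d$ with support $V(\p)$. Write
$$\e(L^{(m)})=\lim_{z\to1}(1-z)^d\sum_i\ell_A(L^{(m)}_i)z^i .$$
The following lemma is due to Vaz Pinto \cite{VP}; compare \cite{HM}.

\begin{lem}\label{vp}
We have $\e_1(I)=\sum_{m\ge0}\e(L^{(m)})$. If every $\theta_m$ is bijective, then $\depth G\ge d-1$, $\e_1(I)=\sum_{m\geq 0}\alpha_m$, and
$$h_I(z)=\ell_A(A/I)+\sum_{m\ge1}(\alpha_{m-1}-\alpha_m)z^m .$$
\end{lem}

\begin{proof}
From $\ell_A(A/I^{i+1})=\ell_A(A/Q^{i+1})-\sum_m\ell_A(L^{(m)}_{i+1})$ we get
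$$h_I(z)=\e_0(I)-(1-z)^{d+1}\sum_{m\ge0}\sum_{i\ge0}\ell_A(L^{(m)}_{i+1})z^i .$$
This gives the first formula. If every $\theta_m$ is bijective, it reads $h_I(z)=\e_0(I)-(1-z)\sum_m\alpha_mz^m$. In that case $R'/T$ has depth at least $d$. Hence $\depth_TR'\ge d$ and $\depth G\ge d-1$.
\end{proof}

\begin{lem}\label{step}
The map $\theta_0$ is bijective. Suppose that $\theta_m$ is bijective. Then:
\begin{itemize}
\item[$(1)$] $\e(L^{(m+i)})\ge\ell_A(I^iM_m)$ for all $i\ge0$;
\item[$(2)$] if $m+1\notin\Lambda$, then $\theta_{m+1}$ is bijective.
\end{itemize}
\end{lem}

\begin{proof}
The map $\theta_0$ is the inclusion $(I/Q)[X]\subseteq\rmG(Q)$, corestricted to its image. Multiplication by $u^i$ on $R'$ induces a map $\rho_i:L^{(m+i)}\to L^{(m)}$, and
$$\rho_i\circ\theta_{m+i}=\theta_m\circ(\iota_{m+1}\cdots\iota_{m+i})[X].$$
So the image of $\rho_i$ is isomorphic to $(I^iM_m)[X]$, which proves (1). In (2), the right side is injective for $i=1$, hence so is $\theta_{m+1}$.
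\end{proof}

\begin{lem}\label{mcm}
Let $p\ge1$ and assume that $\Lambda\cap[1,p-1]=\emptyset$. Then $E^{(p)}$ is a maximal Cohen-Macaulay $T$-module. If in addition $M_p$ has simple socle, then $\theta_p$ is bijective.
\end{lem}

\begin{proof}
Write $E^{(p)}=\bigoplus_iF_it^i$ and $\overline E=E^{(p)}/uE^{(p)}=\bigoplus_{i\ge0}F_i/F_{i+1}$. Since $Q^i\subseteq F_i\subseteq Q^{i-p}$ for $i\ge p$, the $\rmG(Q)$-module $\overline E$ has dimension $d$ and multiplicity $\ell_A(A/Q)$. We have $Q\cap F_i=QF_{i-1}$ for all $i\ge1$: by hypothesis if $i\le p$, and trivially if $i>p$. Therefore
$$\ell_A\big(\overline E/(X_1,\dots,X_d)\overline E\big)=\sum_{i\ge0}\ell_A\big((F_i+Q)/(F_{i+1}+Q)\big)=\ell_A(A/Q).$$
Multiplicity and colength agree, so $X_1,\dots,X_d$ is an $\overline E$-regular sequence (see \cite[Section 4.7]{BH}). As $u$ is regular on $E^{(p)}$, the first assertion follows.

Let $\q\supsetneq\p$ be a prime. Then $\depth E^{(p)}_\q\ge2$, and $\depth E^{(p+1)}_\q\ge1$ because $u\in\q$. So $\depth L^{(p)}_\q\ge1$, and $\Ass_TL^{(p)}\subseteq\{\p\}$. Let $\sigma$ generate the socle of $M_p$, so that $(0:_{M_p[X]}\p)=B\sigma\cong B$. The element $\theta_p(\sigma)$ is nonzero and killed by $\p$, so its annihilator is exactly $\p$. Thus $\Ker\theta_p$ meets $B\sigma$ trivially. Since $\Ker\theta_p$ is killed by a power of $\p$, it is zero.
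\end{proof}

The next proposition is the heart of the paper. Arguments with modules of rank one over the factorial ring $B$ appear in \cite{GNO} and \cite[Proposition 4.3]{O1}. In the latter the rank is $r_I-n_I$, which is why that number has to be one. We adjoin a variable $Y$ that acts as $xt$, and find a module over $B[Y]$ that has rank one however large $r_I-n_I$ is.

\begin{prop}\label{key}
Let $p\ge1$. Assume that $\Lambda\cap[1,p-1]=\emptyset$ and $\ell_A(M_p/IM_p)=1$. Then $\theta_m$ is bijective for every $m\ge p$ with $\alpha_m=\alpha_p$.
\end{prop}

\begin{proof}
Take $x$ as in Lemma \ref{cyclic}, and put $\alpha=\alpha_p$ and $E=E^{(p)}$. Let $\varepsilon$ generate $M_p$, so that $\sigma=x^{\alpha-1}\varepsilon$ generates its socle. For $i\ge p$ let $\mu_i:M_p\to M_i$ be the surjection induced by multiplication by $x^{i-p}$.

By Lemma \ref{cyclic} (1) we have $E^{(i+1)}=E^{(i)}+xtE^{(i)}$ for $i\ge p$. Set
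$$E'=\{v\in E\mid xt\,v\in E\}.$$
Multiplication by $xt$ and Lemma \ref{mcm} give isomorphisms
\begin{equation}\label{ident}
E/E'\cong L^{(p)}\cong M_p[X].
\end{equation}
Since $E$ is maximal Cohen-Macaulay, so is $E'$, by the depth lemma.

Let $U=T[Y]$ be a polynomial ring, $\fP=\p U$, and $C=U/\fP=B[Y]$. Multiplication by the monic polynomial $Y-xt$ on $R'[Y]$ is injective and maps $E'[Y]$ into $E[Y]$. Define the $U$-module $N$ by the exact sequence
\begin{equation}\label{pres}
0\to E'[Y]\xrightarrow{\;Y-xt\;}E[Y]\to N\to0 .
\end{equation}
Substituting $xt$ for $Y$ gives a surjection $\pi:N\to R'$. Put
$$K=\Ker\pi,\qquad H=(0:_N\fP).$$
As $u$ is regular on $R'$, we have $H\subseteq K$.

\medskip
\noindent\emph{Step 1: $H$ is a reflexive $C$-module.}
The $U$-modules $E[Y]$ and $E'[Y]$ are maximal Cohen-Macaulay. So for each prime $\fQ\supseteq\fP$, the sequence \eqref{pres} gives
\begin{equation}\label{depthN}
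\depth N_\fQ\ge\hgt\fQ-1\ge\dim C_\fQ .
\end{equation}
Generators of $\fP$ give an exact sequence $0\to H\to N\to N^{\nu}$ for some $\nu$. Hence $\depth H_\fQ\ge\min\{2,\dim C_\fQ\}$. Since $C$ is a regular domain, $H$ is reflexive \cite[Proposition 1.4.1]{BH}.

\medskip
\noindent\emph{Step 2: leading coefficients.}
For $j\ge0$ let $N_j\subseteq N$ be the image of the polynomials of degree at most $j$ in $Y$. Then $N_0\cong E$ and $\pi(N_j)=E^{(p+j)}$, so $K\cap N_0=0$. The polynomial $(Y-xt)g$ has the same leading coefficient as $g$. So for $j\ge1$, the coefficient of $Y^j$ induces an isomorphism $N_j/N_{j-1}\cong E/E'$. Composing with \eqref{ident}, we get a $T$-linear surjection
$$\lc_j:N_j\to M_p[X]\qquad\text{with kernel } N_{j-1}.$$
If $\xi\in N_j$ and $g=g_iY^i+\dots+g_0\in U$, then
\begin{equation}\label{mult}
\lc_{i+j}(g\xi)=g_i\lc_j(\xi).
\end{equation}
The map $N_j/N_{j-1}\to L^{(p+j-1)}$ induced by $\pi$ corresponds to $\theta_{p+j-1}\circ\mu_{p+j-1}[X]$. Since $\pi(N_{j-1})=E^{(p+j-1)}$, it follows that
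\begin{equation}\label{kernel}
\lc_j(K\cap N_j)=\Ker\big(\theta_{p+j-1}\circ\mu_{p+j-1}[X]\big)\qquad(j\ge1).
\end{equation}

The module $K\cap N_j$ embeds in $N_j/N_0$, which is an iterated extension of $j$ copies of $M_p[X]$. Therefore $K\cap N_j$ is killed by a power of $\p$, and
\begin{equation}\label{growth}
\ell_{T_\p}\big((K\cap N_j)_\p\big)\le j\alpha .
\end{equation}
In particular $K$ is supported on $V(\fP)$. By \eqref{depthN} we get $\Ass_UK\subseteq\{\fP\}$, so $K$ embeds in $K_\fP$.

\medskip
\noindent\emph{Step 3: the length $\lambda$ of $K_\fP$ is at most $\alpha$.}
Choose $\xi_1,\dots,\xi_\lambda\in K$ so that the modules $K_i=U\xi_1+\dots+U\xi_i$ localize to a composition series of $K_\fP$. Then $K_i/K_{i-1}$ maps onto $C$, with $\xi_i\mapsto1$. Take $j_0$ such that $N_{j_0}$ contains every $\xi_i$. For $j\ge0$, the image of $K_i\cap N_{j_0+j}$ in $C$ contains $1,Y,\dots,Y^j$, so it has rank at least $j+1$ over $B$. Summing over $i$ and using \eqref{growth}, we get
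$$(j+1)\lambda\le(j_0+j)\alpha\qquad\text{for all } j\ge0 .$$
Hence $\lambda\le\alpha$.

\medskip
\noindent\emph{Step 4: $H$ is free of rank one.}
Fix $j_1\geq 1$ with $L^{(p+j_1-1)}=0$. By \eqref{kernel} there is $\eta\in K\cap N_{j_1}$ with $\lc_{j_1}(\eta)=\varepsilon$. Put $\zeta=x^{\alpha-1}\eta$. Then $\lc_{j_1}(\zeta)=\sigma\ne0$, so $\fP^{\alpha-1}K_\fP\ne0$. By Step 3, the chain
$$K_\fP\supsetneq\fP K_\fP\supsetneq\dots\supsetneq\fP^{\alpha-1}K_\fP\supsetneq0$$
is a composition series. Thus $\fP^\alpha K=0$, which gives $\zeta\in H$. By Nakayama's lemma the members of the chain are the only submodules of $K_\fP$, so its socle $H_\fP$ is simple. Hence $H$ is a reflexive module of rank one over the factorial ring $C$, and $H=Ch\cong C$ for some $h$.

\medskip
\noindent\emph{Step 5: conclusion.}
Let $j_2\ge1$ be least with $h\in N_{j_2}$. Then $\lc_{j_2}(h)$ is nonzero and killed by $\p$, so it equals $f\sigma$ with $0\ne f\in B$. If $0\neq g\in C$ has degree $i$ in $Y$ and leading coefficient $g_i\in B$, then \eqref{mult} shows that
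$$gh\in N_{i+j_2}\setminus N_{i+j_2-1},\qquad \lc_{i+j_2}(gh)=g_if\sigma .$$
This has two consequences.

First, $H\cap N_j=0$ for $j<j_2$. Since $K\cap N_j$ is killed by a power of $\p$, we get $K\cap N_j=0$ for $j<j_2$. By \eqref{kernel} and the surjectivity of $\mu_m$, the map $\theta_m$ is bijective for $p\le m<p+j_2-1$.

Second, writing $\zeta=gh$ gives $g_if=1$, so $f$ is a nonzero constant. Then \eqref{kernel} shows that $\theta_{p+j_2-1}$ kills the constant $\mu_{p+j_2-1}(\sigma)$. Hence $\mu_{p+j_2-1}(\sigma)=0$, and $\alpha_m<\alpha$ for all $m\ge p+j_2-1$.

So every $m\ge p$ with $\alpha_m=\alpha$ satisfies $m<p+j_2-1$, and $\theta_m$ is bijective.
\end{proof}

\section{Proof of Main Theorem}

We first prove a statement for $\m$-primary ideals that need not be stretched.

\begin{thm}\label{general}
Suppose that $\Lambda\ne\emptyset$, put $s=\min\Lambda$, and assume that
$$\ell_A\big(I^{s+1}/(QI^s+I^{s+2})\big)=1 .$$
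Let $q$ be the largest integer with $[s,q]\subseteq\Lambda$. Then $\theta_m$ is bijective for $0\le m\le q$, and
\begin{equation}\label{lower}
\e_1(I)\ge\sum_{m=0}^q\alpha_m+\binom{\alpha_s}{2}.
\end{equation}
If $\Lambda=[s,q]$, then equality holds in \eqref{lower}, $\depth G=d-1$, and
$$h_I(z)=\ell_A(A/I)+\sum_{m=1}^{r_I}(\alpha_{m-1}-\alpha_m)z^m .$$
\end{thm}

\begin{proof}
For $m<s$ the map $\theta_m$ is bijective by Lemma \ref{step}. For $s\le m\le q$ we have $\alpha_m=\alpha_s$ by Lemma \ref{cyclic} (3), so $\theta_m$ is bijective by Proposition \ref{key} with $p=s$. Hence $\e(L^{(m)})=\alpha_m$ for $m\le q$. By Lemma \ref{step} (1) and Lemma \ref{cyclic} (2),
$$\e(L^{(q+i)})\ge\alpha_s-i\qquad(1\le i\le\alpha_s).$$
Now Lemma \ref{vp} gives \eqref{lower}.

Suppose that $\Lambda=[s,q]$. Then Lemma \ref{step} (2) shows that $\theta_m$ is bijective for all $m>q$ too. Also $\alpha_{q+i}=\alpha_s-i$ for $0\le i\le\alpha_s$ by Lemma \ref{cyclic} (3). The remaining assertions follow from Lemma \ref{vp}, since $G$ is not Cohen-Macaulay when $\Lambda\neq\emptyset$.
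\end{proof}

\begin{rem}
Assume \eqref{classical} and $\Lambda\ne\emptyset$. Then $s\ge p$, and Lemma \ref{cyclic} gives $\alpha_m=1$ for $p\le m<r_I$ and $\Lambda=[s,r_I-1]$. So the theorem of \cite{CPV,E,R1}, and with it Sally's conjecture, is the case $\alpha_s=1$ of Theorem \ref{general}. The proof above uses neither Ratliff-Rush closures nor reduction to dimension two.
\end{rem}

\begin{cor}\label{e1}
Let $I$ be stretched with $r_I>n_I$, and let $s,q$ be as in Theorem \ref{general}. Then
$$\e_1(I)\ge\e_0(I)-\ell_A(A/I)+\binom{n_I}{2}+(q-s+1)(n_I-s+1),$$
with equality if $\Lambda=[s,q]$.
\end{cor}

\begin{proof}
By Lemma \ref{stretched}, Theorem \ref{general} applies, $\alpha_m=n_I-m$ for $1\le m<s$, and $\alpha_m=n_I-s+1$ for $s\le m\le q$. It remains to note that $\sum_{m=1}^{s-1}(n_I-m)+\binom{n_I-s+1}{2}=\binom{n_I}{2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assertion (1) is Corollary \ref{e1} with $q=s+c-1$, and (5) is part of Theorem \ref{general}. By Lemma \ref{stretched} (2),
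$$\alpha_0-\alpha_1=\e_0(I)-\ell_A(A/I)-n_I+1,$$
and for $2\le m\le r_I$ the difference $\alpha_{m-1}-\alpha_m$ is $0$ if $m\in\Lambda$ and $1$ otherwise. So Theorem \ref{general} gives (4). For $j\ge2$ we obtain
$$\e_j(I)=\sum_{i=2}^{r_I}\binom ij-\sum_{i=s}^{s+c-1}\binom ij ,$$
which is (2). Finally, $\sum_i\ell_A(A/I^{i+1})z^i=h_I(z)/(1-z)^{d+1}$ and $\deg h_I=r_I$, which gives (3).
\end{proof}

\section{Applications}

We begin with criteria that are easy to check.

\begin{cor}\label{criteria}
Let $I$ be stretched. Then $G$ is almost Cohen-Macaulay in each of the following cases:
\begin{itemize}
\item[$(1)$] $r_I\le n_I+1$, or $I^{n_I+1}\subseteq QI^{n_I-1}$;
\item[$(2)$] $\e_1(I)-\e_0(I)+\ell_A(A/I)\le\max\{4,\binom{n_I}{2}+1\}$;
\item[$(3)$] $r_I\le5$ and $\Lambda\ne\{2,4\}$;
\item[$(4)$] $r_I\le6$, $Q\cap I^3=QI^2$ and $\Lambda\ne\{3,5\}$.
\end{itemize}
\end{cor}

\begin{proof}
Suppose that $\depth G\le d-2$. By Theorem \ref{main}, $\Lambda$ is nonempty and does not consist of consecutive integers. So $r_I-n_I=|\Lambda|\ge2$. Also $\Lambda\subsetneq[s,r_I-1]$ for $s=\min\Lambda$, whence $2\le s\le n_I-1$. By Lemma \ref{stretched} (3), $I^{n_I+1}\not\subseteq QI^{n_I-1}$. This excludes (1). Corollary \ref{e1} gives
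$$\e_1(I)-\e_0(I)+\ell_A(A/I)\ge\binom{n_I}{2}+2\ge5,$$
which excludes (2). The only subsets of $[2,4]$ and of $[3,5]$ with a gap are $\{2,4\}$ and $\{3,5\}$. This excludes (3) and (4).
\end{proof}

If $r_I\le4$, then $\Lambda\subseteq[2,3]$, so (3) contains \cite[Corollary 1.3]{O1}. For $r_I=5$, \cite[Theorem 5.10]{O1} assumes that the Cohen-Macaulay type of $I$ is small, which forces $2\notin\Lambda$. No such assumption is needed in (3). For instance, if $r_I=5$ and $\Lambda=\{2,3\}$, then $\depth G=d-1$ and
$$h_I(z)=\ell_A(A/I)+\{\e_0(I)-\ell_A(A/I)-2\}z+z^4+z^5 .$$
By Theorem \ref{sharp}, the exceptions in (3) and (4) do occur.

We next bound $r_I-n_I$ with no condition on $\Lambda$. For any $\m$-primary ideal put
$$\Delta=\e_1(I)-\sum_{m\ge1}\ell_A\big((I^m+Q)/Q\big).$$
Huckaba and Marley \cite{HM} showed that $\Delta\ge0$, with equality exactly when $G$ is Cohen-Macaulay. The use of the Cayley-Hamilton theorem over a Noether normalization to bound reduction numbers is due to Vasconcelos \cite{V2}. To apply it here, we split off the Rees algebra of $Q$ over a polynomial subring.

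\begin{prop}\label{ch}
Suppose that $A$ contains a field. Then $x^\Delta I^{n_I+1}\subseteq QI^{n_I+\Delta}$ for every $x\in I$.
\end{prop}

\begin{proof}
We may assume that $A$ is complete, with coefficient field $k$. Then $A$ is a finite free module over $P=k[[a_1,\dots,a_d]]$. Choose a $k$-subspace $V\subseteq A$ that maps isomorphically onto $A/Q$, and let $P_j\subseteq P$ be the space of forms of degree $j$. Then $A=\prod_{j\ge0}P_j\otimes_kV$, and
$$A=Q^i\oplus A_{<i},\qquad\text{where } A_{<i}=\bigoplus_{j<i}P_j\otimes_kV .$$
Identify $B$ with $k[a_1t,\dots,a_dt]\subseteq R=A[It]$, and let $B_+$ be its graded maximal ideal. Since $a_lA_{<i}\subseteq A_{<i+1}$ for each $l$, we have a decomposition of graded $B$-modules
$$R=A[Qt]\oplus W,\qquad W=\bigoplus_{i\ge1}(I^i\cap A_{<i})t^i .$$
The module $W$ is finite over $B$, because $W/B_+W\cong\bigoplus_{i\ge1}I^i/QI^{i-1}$ has finite length. It is torsion-free, because $A$ is free over $P$. Its rank is $\e_1(I)$, because $\dim_kW_i=\ell_A(I^i/Q^i)$.

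For $m\ge1$ let $V_m=(I^m+Q)/Q$, which is zero for $m>n_I$. Choose a $k$-linear retraction $\gamma_m:V\cong A/Q\to V_m$. Let $F=\bigoplus_mB(-m)\otimes_kV_m$, and identify $B_j$ with $P_j$. For $vt^i\in W_i$, write $v=\sum_{j<i}v_j$ with $v_j\in P_j\otimes V$, and set
$$\psi(vt^i)=\sum_{m=1}^i(1\otimes\gamma_m)(v_{i-m})\in F_i .$$
This defines a graded $B$-linear map $\psi:W\to F$. The composite $W_m\to(F/B_+F)_m=V_m$ is reduction modulo $Q$, which is onto. So $\psi$ is surjective by Nakayama's lemma, and it splits. Thus
$$R=A[Qt]\oplus F'\oplus W',$$
where $F'\cong F$ is generated in degrees at most $n_I$, and $W'=\Ker\psi$ is torsion-free of rank $\Delta$. In particular
$$(W'/B_+W')_i=(R/B_+R)_i=I^i/QI^{i-1}\qquad(i\ge n_I+1).$$

Let $\phi:W'\to W'$ be multiplication by $xt$ followed by the projection $R\to W'$. It is $B$-linear of degree one, and it induces multiplication by $x$ on $W'/B_+W'$ in degrees at least $n_I+1$. The characteristic polynomial of $\phi$ over the fraction field of $B$ has degree $\Delta$. Its coefficients are integral over $B$, so they lie in $B$. It annihilates $\phi$, since $W'$ is torsion-free. Taking the homogeneous part of degree $\Delta$ of this identity, we get
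$$\phi^\Delta+b_1\phi^{\Delta-1}+\dots+b_\Delta=0\qquad\text{with } b_i\in B_i .$$
Hence $\phi^\Delta W'\subseteq B_+W'$. Applied to $W'_{n_I+1}$, this is the assertion.
\end{proof}

\begin{cor}\label{rossi}
Assume that either $I$ is stretched and $A$ contains a field, or $I$ is any $\m$-primary ideal and $A\supseteq\mathbb Q$. Then
$$r_I\le n_I+\Delta\le\e_1(I)-\e_0(I)+\ell_A(A/I)+1 .$$
In the stretched case, $\Delta=\e_1(I)-\e_0(I)+\ell_A(A/I)-\binom{n_I}{2}$.
\end{cor}

\begin{proof}
If $I$ is stretched and $x$ is as in Lemma \ref{cyclic}, then $I^{n_I+\Delta+1}=QI^{n_I+\Delta}+x^\Delta I^{n_I+1}$. If $A\supseteq\mathbb Q$, then $I^\Delta$ is generated by the powers $x^\Delta$ with $x\in I$, by polarization. In both cases Proposition \ref{ch} gives $r_I\le n_I+\Delta$. The second inequality holds because $\ell_A(I/Q)=\e_0(I)-\ell_A(A/I)$ and $I^m\not\subseteq Q$ for $2\le m\le n_I$. The last formula follows from Lemma \ref{stretched} (1).
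\end{proof}

Rossi \cite{R2} proved $r_I\le\e_1(I)-\e_0(I)+\ell_A(A/I)+1$ for $d\le2$, in any characteristic. For $d\ge3$ we know of earlier proofs only in special cases; see \cite{V3,MS}. Our argument does not cover rings of mixed characteristic, nor arbitrary ideals in positive characteristic.

\section{Examples}

We now prove Theorem \ref{sharp}. Fix an infinite field $k$ and an integer $n\ge2$. Three observations will be used repeatedly.

(a) Let $A$ be a local ring that is finite and free over $k[[a_1,\dots,a_d]]$, and let $Q=(a_1,\dots,a_d)A$. Suppose that $x\in\m$ is nilpotent, $\m^2=Q\m+(x^2)$, $x^n\notin Q$ and $x^{n+1}\in Q$. Then $\m^{m+1}=Q\m^m+(x^{m+1})$ for all $m\ge1$. So $Q$ is a reduction of $\m$, and $A$ is stretched with $n_\m=n$. Suppose moreover that $\Sigma=\{s_1<\dots<s_c\}\subseteq[2,n+c-1]$ and
\begin{equation}\label{test}
x^{n+c+1}=0,\qquad x^{n+j}\in Q\m^{s_j-1}\setminus Q\m^{s_j}\quad(1\le j\le c).
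\end{equation}
Then $r_\m=n+c$, since $Q\m^{n+c-1}\subseteq Q\m^{s_c}$. Hence $\Lambda=\Sigma$ by Lemma \ref{stretched} (3).

(b) If a nonzero element of $\rmG(\m)$ is killed by a power of each initial form $a_i^*$, then $\depth\rmG(\m)=0$.

(c) Replace $A$ by $A[[v]]$ and $Q$ by $(Q,v)$. This does not change $A/Q$, the modules $M_m$ or the maps $\iota_m$. So it preserves stretchedness, $n_\m$, $r_\m$ and $\Lambda$, while $d$ and $\depth\rmG(\m)$ increase by one.

\medskip
Let $\Sigma=\{s_1<\dots<s_c\}\subseteq[2,n+c-1]$ and put $\sigma_j=s_j-j$, so that $1\le\sigma_1\le\dots\le\sigma_c\le n-1$. Let $A_\Sigma(a)$ be the free $k[[a]]$-submodule of $k((a))[x]/(x^{n+c+1})$ with basis
$$1,x,\dots,x^n,\qquad y_j=x^{n+j}/a^{s_j-1}\quad(1\le j\le c).$$
One has
\begin{equation}\label{table}
x^{n+1}=a^{s_1-1}y_1,\quad xy_j=a^{s_{j+1}-s_j}y_{j+1},\quad y_iy_j=a^{\sigma_{n+i+j}-\sigma_i+n-\sigma_j+1}y_{n+i+j},
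\end{equation}
where a right side is read as $0$ if the index of $y$ exceeds $c$. All exponents of $a$ here are positive. So $A_\Sigma(a)$ is a local ring to which (a) applies, with $Q=(a)$.

\begin{lem}\label{dimone}
The ring $A_\Sigma(a)$ satisfies \eqref{test}. Hence it is stretched of dimension one, with $n_\m=n$, $\Lambda=\Sigma$ and $\depth\rmG(\m)=0$.
\end{lem}

\begin{proof}
Clearly $x^{n+j}=a^{s_j-1}y_j\in Q\m^{s_j-1}$. If $x^{n+j}\in Q\m^{s_j}$, then comparing coefficients of $x^{n+j}$ shows that some product of $\nu\ge s_j$ of the generators $a,x,y_1,\dots,y_c$ equals $a^{-l}x^{n+j}$ with $l\ge1$. This product must contain a factor $y_i$ with $i\le j$. Give $a$ and $x$ degree one. Then every generator has positive degree, and $y_i$ has degree $n+1-\sigma_i\ge n+1-\sigma_j$. So
$$n+j-l\ge(\nu-1)+(n+1-\sigma_j),$$
that is, $\nu\le s_j-l$. This is a contradiction. The depth is zero because $\Lambda\neq\emptyset$.
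\end{proof}

\begin{prop}\label{glue}
Suppose that $\Sigma$ does not consist of consecutive integers. Then there is a stretched Cohen-Macaulay local ring of dimension two with $n_\m=n$, $\Lambda=\Sigma$ and $\depth\rmG(\m)=0$.
\end{prop}

\begin{proof}
Let $p<c$ be the largest index with $s_{p+1}>s_p+1$, and put $s'_j=s_c-c+j$. Then $s_j'>s_j$ for $j\le p$, and $s_j'=s_j$ for $j>p$. Put $\Sigma_1=\{s_1,\dots,s_p\}\subseteq[2,n+p-1]$ and $\Sigma_2=\{s_1',\dots,s_c'\}\subseteq[2,n+c-1]$. With $P=k[[a,b]]$, let
$$A_1=P\otimes_{k[[a]]}A_{\Sigma_1}(a),\qquad A_2=P\otimes_{k[[b]]}A_{\Sigma_2}(b).$$
We keep the names $y_1,\dots,y_p$ in $A_1$, and write $z_1,\dots,z_c$ for the corresponding basis elements of $A_2$.

Killing the $y_j$, respectively the $z_j$, maps $A_1$ and $A_2$ onto $P[x]/(x^{n+1})$. Let $A_3$ be the fibre product of these two maps. It is $P$-free on $1,x,\dots,x^n,y_1,\dots,y_p,z_1,\dots,z_c$, where $x=(x,x)$, $y_j=(y_j,0)$ and $z_j=(0,z_j)$. In $A_3$ we have $y_iz_j=0$, $x^{n+c+1}=0$ and
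\begin{equation}\label{powers}
x^{n+j}=a^{s_j-1}y_j+b^{s'_j-1}z_j\qquad(1\le j\le c),
\end{equation}
where $y_j=0$ for $j>p$. Both $y_p$ and $z_c$ are killed by $x$ and by all $y_i$ and $z_i$. So $P(y_p-z_c)$ is an ideal of $A_3$, and
$$A=A_3/P(y_p-z_c)$$
is a local ring that is finite and free over $P$. Let $w\in A$ be the common image of $y_p$ and $z_c$. By \eqref{table}, observation (a) applies with $Q=(a,b)$, and $w\notin\m^2$.

By \eqref{powers}, $x^{n+j}\in Q\m^{s_j-1}$. The ideal $(b,z_1,\dots,z_{c-1})A$ equals $bA+\sum_{j<c}Pz_j$ by \eqref{table}, and the same holds with the roles of the two factors exchanged. Comparing bases and multiplication tables gives
$$A/(b,z_1,\dots,z_{c-1})\cong A_{\Sigma_1}(a),\qquad A/(a,y_1,\dots,y_{p-1})\cong A_{\Sigma_2}(b).$$
Apply Lemma \ref{dimone} to the first quotient for $j\le p$ and to the second for $j>p$. We get $x^{n+j}\notin Q\m^{s_j}$ for all $j$. Thus \eqref{test} holds and $\Lambda=\Sigma$.

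Finally, \eqref{powers} for $j=p$ and $j=c$ gives
$$a^{s_p-1}w=x^{n+p}-b^{s_p'-1}z_p\in\m^{s_p+1},\qquad b^{s_c-1}w=x^{n+c}\in\m^{s_c+1}.$$
So $w^*\ne0$ is killed by powers of $a^*$ and $b^*$, and (b) applies.
\end{proof}

\begin{ex}
For $n=3$ and $\Sigma=\{2,4\}$ the construction gives
$$A=k[[a,b,x,w,z]]/(w^2,\ wz,\ z^2,\ xw,\ xz-bw,\ x^4-aw-b^2z).$$
This is a stretched Cohen-Macaulay ring with $d=2$, $\e_0(\m)=6$, $n_\m=3$, $r_\m=5$ and $\depth\rmG(\m)=0$. Here $(\alpha_0,\dots,\alpha_4)=(5,2,2,1,1)$. The maps $\theta_0,\dots,\theta_3$ are bijective by Theorem \ref{general} and Lemma \ref{step}, so $\theta_4$ is not, by Lemma \ref{vp}. Hence $L^{(4)}$ is a proper quotient of $B$, and $\e_1(\m)=10=\e_0(\m)-1+5$.

This one ring therefore shows that none of Ozeki's conditions $r_I\le n_I+1$, $r_I\le4$ and $\e_1(I)\le\e_0(I)-\ell_A(A/I)+4$ can be relaxed by one. It also has $r_\m=n_\m+\Delta$. Its equations resemble those of Wang's two-dimensional ring with $\depth\rmG(\m)=0$ (see \cite[Example 3.10]{CPR}), whose Artinian reduction is not stretched.
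\end{ex}

The last family shows that $r_I-n_I$ gives no lower bound on the depth once it exceeds one.

\begin{prop}\label{deep}
Let $m\ge1$ and $n\ge3m$. Put $P=k[[a,b_1,\dots,b_m]]$, $f=\sum_{j=1}^ma^{m-j}b_j^{m-1+2j}$ and
$$A=P[x,y,z]/(y^2,\ yz,\ z^2,\ xy,\ xz-b_1y,\ x^{n+1}-a^my-fz).$$
Then $A$ is a stretched Cohen-Macaulay local ring of dimension $m+1$, with $n_\m=n$, $r_\m=n+2$ and $\depth\rmG(\m)=0$.
\end{prop}

\begin{proof}
The first five relations define the idealization $D=P[x]\ltimes Z$, where $Z=Py\oplus Pz$ with $xy=0$ and $xz=b_1y$. The element $g=x^{n+1}-a^my-fz$ kills $Z$, so $gD=gP[x]$. Hence $A$ is $P$-free on $1,x,\dots,x^n,y,z$. We have $x^{n+2}=b_1fy$ and $x^{n+3}=0$. By (a), $A$ is stretched with respect to $Q=(a,b_1,\dots,b_m)$, with $n_\m=n$ and $r_\m\le n+2$.

The $j$-th term of $f$ has degree $2m-1+j\geq 2m$, so
\begin{equation}\label{jump}
a^my=x^{n+1}-fz\in\m^{2m+1}.
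\end{equation}
Put $v=b_1a^{m-1}y\in\m^{m+1}$. Modulo monomials of degree at least $m+2$, the relation $g$ becomes $a^my$. So $A/\m^{m+2}$ is a truncation of the ring $D/Pa^my$, whose defining equations are homogeneous and in which $v\ne0$. Hence $v\notin\m^{m+2}$. By \eqref{jump}, $av\in\m^{2m+2}\subseteq\m^{m+3}$, so $a^*v^*=0$.

For $1\le i\le m$, consider the identity
$$a^{i-1}x^{n+2}=\sum_{j=1}^mb_1a^{m-1+i-j}b_j^{m-1+2j}y .$$
The $j$-th term on the right is a monomial of degree $2m+i+j$. For $j=i$ it is $b_i^{m-1+2i}v$. For $j>i$ it lies in $\m^{2m+2i+1}$. For $j<i$ it is a multiple of $a^my$, so by \eqref{jump} it lies in $\m^{3m+i+j}\subseteq\m^{2m+2i+1}$. The left side lies in $\m^{3m+i+1}\subseteq\m^{2m+2i+1}$. Therefore $(b_i^*)^{m-1+2i}v^*=0$.

By (b), $\depth\rmG(\m)=0$. Since $d\ge2$, Corollary \ref{criteria} (1) forces $r_\m\ge n+2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
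Assertion (1) follows from Lemma \ref{dimone} and Proposition \ref{glue} by adjoining variables as in (c). In (2), the case $\delta=d-1$ is contained in (1) with $c=2$. If $\delta\le d-2$, apply Proposition \ref{deep} with $m=d-\delta-1$ and adjoin $\delta$ variables.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BH} W. Bruns and J. Herzog, \emph{Cohen-Macaulay rings}, revised edition, Cambridge University Press, 1998.

\bibitem{CPR} A. Corso, C. Polini and M. E. Rossi, \emph{Depth of associated graded rings via Hilbert coefficients of ideals}, J. Pure Appl. Algebra 201 (2005), 126--141; arXiv:math/0304111.

\bibitem{CPV} A. Corso, C. Polini and M. Vaz Pinto, \emph{Sally modules and associated graded rings}, Comm. Algebra 26 (1998), 2689--2708.

\bibitem{E} J. Elias, \emph{On the depth of the tangent cone and the growth of the Hilbert function}, Trans. Amer. Math. Soc. 351 (1999), 4027--4042.

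\bibitem{GNO} S. Goto, K. Nishida and K. Ozeki, \emph{Sally modules of rank one}, Michigan Math. J. 57 (2008), 359--381.

\bibitem{H} S. Huckaba, \emph{On associated graded rings having almost maximal depth}, Comm. Algebra 26 (1998), 967--976.

\bibitem{HM} S. Huckaba and T. Marley, \emph{Hilbert coefficients and the depths of associated graded rings}, J. London Math. Soc. (2) 56 (1997), 64--76.

\bibitem{MS} M. Mandal and K. Saloni, \emph{Bounds for the reduction number of primary ideal in dimension three}, arXiv:2209.13319.

\bibitem{MX} P. Mantero and Y. Xie, \emph{Generalized stretched ideals and Sally's conjecture}, arXiv:1401.1571.

\bibitem{O1} K. Ozeki, \emph{The reduction number of stretched ideals}, arXiv:2109.12918.

\bibitem{O2} K. Ozeki, \emph{The first Hilbert coefficient of stretched ideals}, arXiv:2112.02294.

\bibitem{R1} M. E. Rossi, \emph{Primary ideals with good associated graded ring}, J. Pure Appl. Algebra 145 (2000), 75--90.

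\bibitem{R2} M. E. Rossi, \emph{A bound on the reduction number of a primary ideal}, Proc. Amer. Math. Soc. 128 (2000), 1325--1332.

\bibitem{RV1} M. E. Rossi and G. Valla, \emph{A conjecture of J. Sally}, Comm. Algebra 24 (1996), 4249--4261.

\bibitem{RV2} M. E. Rossi and G. Valla, \emph{Stretched $\m$-primary ideals}, Beitr\"age Algebra Geom. 42 (2001), 103--122.

\bibitem{S1} J. D. Sally, \emph{Stretched Gorenstein rings}, J. London Math. Soc. (2) 20 (1979), 19--26.

\bibitem{S2} J. D. Sally, \emph{Cohen-Macaulay local rings of embedding dimension $e+d-2$}, J. Algebra 83 (1983), 393--408.

\bibitem{VV} P. Valabrega and G. Valla, \emph{Form rings and regular sequences}, Nagoya Math. J. 72 (1978), 93--101.

\bibitem{V1} W. V. Vasconcelos, \emph{Hilbert functions, analytic spread, and Koszul homology}, Contemp. Math. 159 (1994), 401--422.

\bibitem{V2} W. V. Vasconcelos, \emph{The reduction number of an algebra}, Compositio Math. 104 (1996), 189--197.

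\bibitem{V3} W. V. Vasconcelos, \emph{The Sally modules of ideals: a survey}, arXiv:1612.06261.

\bibitem{VP} M. Vaz Pinto, \emph{Hilbert functions and Sally modules}, J. Algebra 192 (1997), 504--523.

\bibitem{W} H.-J. Wang, \emph{On Cohen-Macaulay local rings with embedding dimension $e+d-2$}, J. Algebra 190 (1997), 226--240.

\end{thebibliography}

\end{document}
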